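\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\pd}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Div}{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Universality of conformal classes]{Reproducing the low-energy eigenfunctions of any metric in each conformal class}
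\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_0$ and $g_1$ be any two metrics of equal volume on a closed manifold of dimension $d\geq3$. We construct metrics conformal to $g_0$, of that volume, whose first $N$ eigenfunctions are $C^1$-close to those of $g_1$ after a $C^0$-small diffeomorphism, and whose first $N$ eigenvalues are close to $c$ times those of $g_1$. We also find the exact range of the constant~$c$. In particular, every stable configuration of finitely many nodal sets that occurs for some metric occurs in every conformal class. A second result shows that, within a conformal class, one can add topology to these nodal sets independently of one another, with an arbitrarily small change of the eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}
\label{S.intro}

Throughout, $M$ is a closed connected manifold of dimension $d\geq3$, and all metrics and hypersurfaces are smooth. We list the eigenvalues of the Laplacian of a metric $g$, with multiplicity, as
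\[
0=\la_0(g)<\la_1(g)\leq\la_2(g)\leq\cdots
\]
A {\em $k$th eigenfunction} is any real eigenfunction of unit $L^2$ norm with eigenvalue $\la_k(g)$. Its nodal set is {\em regular} if the gradient does not vanish on it.

When the metric can be chosen freely, the bottom of the spectrum obeys few constraints. Colin de Verdi\`ere~\cite{CdV} prescribed any finite number of eigenvalues. Enciso and Peralta-Salas~\cite{EP} realized any separating hypersurface as the first nodal set, and with Hartley~\cite{EHP} they realized any knot as the common zero set of two eigenfunctions. For surfaces, see~\cite{Krauz}.

A conformal class is a much smaller family, and it does impose constraints: at fixed volume, $\la_1$ is bounded on it~\cite{LY,EI}. Nevertheless, some prescription theorems have been carried over to conformal classes, each by a construction of its own. Jammes did so for the Hodge and Steklov spectra~\cite{J1,J2}. The result closest to ours is due to Enciso, Peralta-Salas and Steinerberger~\cite{EPS}, who prescribed the first nodal set in a conformal class, up to a $C^0$-small deformation. Their metrics are dumbbells, for which $\la_1$ tends to zero. This raises two questions. Is there any stable feature of the first $N$ eigenfunctions that a conformal class can forbid? And must one pay for a complicated nodal set with a small eigenvalue?

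Our main theorem answers the first question in the negative, for all features that are stable under $C^1$ perturbations and $C^0$-small diffeomorphisms. Given two metrics, write $g_1=g_0(G\,\cdot,\cdot)$ and set
\[
\ka(g_0,g_1):=\min_M\frac{\text{least eigenvalue of }G}{(\det G)^{1/d}}\in(0,1]\,.
\]
This number depends only on the two conformal classes. In fact, $\ka^{-d/2}$ is the inner quasiconformal dilatation of the identity map from $(M,g_0)$ to $(M,g_1)$.

\begin{theorem}\label{T.main}
Let $g_0$ and $g_1$ be metrics on $M$ with the same volume, and let $c>0$. The following are equivalent:
\begin{enumerate}
\item $c\leq\ka(g_0,g_1)$.
\item For all $N$ and $\de>0$ there are a metric $g$, conformal to $g_0$ and of the same volume, and a diffeomorphism $\Phi$, isotopic to the identity and at $C^0$ distance less than $\de$ from it, with the following property. For $0\leq k\leq N$,
\[
|\la_k(g)-c\,\la_k(g_1)|<\de\,,
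\]
and for each $k$th eigenfunction $v$ of $g$ there is a $k$th eigenfunction $u$ of $g_1$ with
\[
\|v\circ\Phi-u\|_{C^1(M)}<\de\,.
\]
\end{enumerate}
\end{theorem}

Thus the conformal class restricts only the overall size of the eigenvalues, and the restriction is known exactly. Since the convergence holds in $C^1$, it transfers whole nodal sets.

\begin{corollary}\label{C.nodal}
Suppose that the eigenvalues $\la_1,\dots,\la_N$ of some metric on $M$ are simple and that the corresponding eigenfunctions $u_k$ have regular nodal sets $Z_k$. Then every conformal class contains a metric, of any given volume, for which these eigenvalues are simple and the $k$th nodal set is $\Phi_k(Z_k)$. The diffeomorphisms $\Phi_k$ are isotopic to the identity and as $C^0$-close to it as desired. If at each point the differentials of those $u_k$ that vanish there are linearly independent, one can take $\Phi_1=\dots=\Phi_N$.
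\end{corollary}

For $N=1$ and the metrics of~\cite{EP}, this is the main theorem of~\cite{EPS}. For general $N$ it also preserves the way in which the nodal sets intersect, including the knot types of the intersections.

The proof is an h-principle in the spirit of Nash's $C^1$ embedding theorem. We regard a Laplacian as a conducting medium, with a conductivity tensor and a mass density. The conformal metrics are the isotropic media in which the conductivity is a fixed power of the density. A stack of thin insulating layers adds a rank-one term to the resistivity and hardly changes the mass, so finitely many stacks produce any smaller conductivity. The layers destroy the convergence of the gradients, but one diffeomorphism restores it for all the eigenfunctions at once.

Several ingredients are classical. Marino and Spagnolo~\cite{MS} showed that isotropic operators are dense among anisotropic ones for a weak notion of convergence, which does not control the topology of level sets. The decomposition into rank-one terms is Nash's~\cite{Nash}. The correctors for layered media are standard~\cite{JKO}, and estimating gradients by descending to the scale of the oscillations goes back to~\cite{AL}. What we add is the exact closure under the conformal constraint (Theorem~\ref{T.closure}) and the $C^1$ convergence modulo diffeomorphisms.

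For the second question, call a connected hypersurface $S\subset\RR^d$ a {\em patch} if it is a closed subset that coincides with $\{x_d=0\}$ outside a compact set. Given a hypersurface $Z\subset M$ and a chart centered at $p\in Z$ in which $Z=\{x_d=0\}$, the connected sum $Z\#S$ is obtained by replacing $Z$ in this chart by $rS$, with $r>0$ small.

\begin{theorem}\label{T.surgery}
Suppose that $\la_1(g_0),\dots,\la_N(g_0)$ are simple, that the corresponding nodal sets $Z_k$ are regular, and that each $Z_k$ contains a point $p_k$ lying on none of the others. Let $S_1,\dots,S_N$ be any patches and $\de>0$. Then there is a metric $g$, conformal to $g_0$ and of the same volume, such that for $1\leq k\leq N$ the eigenvalue $\la_k(g)$ is simple,
\[
|\la_k(g)-\la_k(g_0)|<\de\,,
\]
and the $k$th nodal set of $g$ is isotopic to the connected sum $Z_k\#S_k$ at $p_k$.
\end{theorem}

Among conformally round metrics on $\Sph^d$ with the standard volume, the maximum of $\la_1$ is $d$~\cite{EI}. One can come arbitrarily close to it with nodal sets of any shape.

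\begin{corollary}\label{C.sphere}
Let $\Si_1,\dots,\Si_{d+1}$ be any closed connected hypersurfaces of $\Sph^d$ and $\de>0$. There is a conformally round metric of standard volume such that, for $1\leq k\leq d+1$, $\la_k$ is simple, $|\la_k-d|<\de$, and the $k$th nodal set is isotopic to $\Si_k$.
\end{corollary}

All these statements concern finitely many eigenfunctions. They do not settle the questions about a fixed metric as $k\to\infty$, such as whether the number of nodal domains must be unbounded (see~\cite{JZ}). Theorem~\ref{T.main} is proved in Section~\ref{S.proof}, apart from two estimates that we postpone to Sections~\ref{S.stab} and~\ref{S.lam}. Section~\ref{S.nodal} contains the proof of Corollary~\ref{C.nodal}, and Sections~\ref{S.surgery}--\ref{S.sphere} those of Theorem~\ref{T.surgery} and Corollary~\ref{C.sphere}.

\section{Proof of the main theorem}
\label{S.proof}

The argument has five steps. Step~1 restates the theorem in terms of media. Step~2 gives a criterion for the convergence of eigenfunctions, which Step~3 applies to a single stack of layers. In Step~4 we superpose stacks to prove sufficiency, and in Step~5 we prove necessity. Gradients, divergences, inner products and integrals refer to $g_0$.

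\subsubsection*{Step 1: Media}

A {\em medium} is a pair $\cM=(A,\rho)$, where $A$ is a smooth field of symmetric positive definite endomorphisms of $TM$ and $\rho$ is a smooth positive function. Its eigenvalues $\la_k(\cM)$ and its $k$th eigenfunctions are defined by
\[
\Div(A\nabla u)+\la\rho u=0\,,\qquad \int\rho u^2=1\,.
\]
The Laplacian of $g_0(G\,\cdot,\cdot)$ corresponds to $\rho=(\det G)^{1/2}$ and $A=\rho\,G^{-1}$. Put
\[
\ga:=1-\frac2d\in(0,1)\,.
\]
The metrics conformal to $g_0$ then correspond exactly to the media with $A=\rho^\ga I$, which we call {\em conformal}. We call a medium {\em short} if $A\leq\rho^\ga I$.

We say that $\cM'$ is {\em $(N,\de)$-close} to $\cM$ if there is a diffeomorphism $\Phi$, isotopic to the identity and at $C^0$ distance less than $\de$ from it, such that the following holds for $0\leq k\leq N$: we have $|\la_k(\cM')-\la_k(\cM)|<\de$, and for each $k$th eigenfunction $v$ of $\cM'$ there is a $k$th eigenfunction $u$ of $\cM$ with $\|v\circ\Phi-u\|_{C^1}<\de$.

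These inequalities are strict, the set of $k$th eigenfunctions is compact, and composition with a fixed diffeomorphism is bounded on $C^1(M)$. Hence we have a {\em chain rule}: if $\cM'$ is $(N,\de)$-close to $\cM$, then for some $\de'>0$ so is every medium that is $(N,\de')$-close to $\cM'$.

A medium is {\em approximable} if for all $N,\de$ some conformal medium is $(N,\de)$-close to it. By the chain rule, it is enough to find an approximable medium that is $(N,\de)$-close to it.

\begin{theorem}\label{T.closure}
A medium is approximable if and only if it is short.
\end{theorem}

This implies Theorem~\ref{T.main}. Indeed, let $(A_1,\rho_1)$ be the medium of $g_1$. Then $(cA_1,\rho_1)$ has the same eigenfunctions, and its eigenvalues are $c\la_k(g_1)$. It is short if and only if $c\,(\det G)^{1/d}I\leq G$, that is, if and only if $c\leq\ka(g_0,g_1)$. Moreover, the $0$th eigenfunctions are $\pm(\int\rho)^{-1/2}$, so the volumes of the approximating conformal metrics converge to that of $g_1$. Multiplying these metrics by constants that tend to~$1$ makes the volumes equal.

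\subsubsection*{Step 2: A convergence criterion}

Let $\cM=(A,\rho)$ be a medium. Consider media $\cM_\ep=(A_\ep,\rho_\ep)$, with $\ep\searrow0$ (possibly along a sequence), such that
\begin{equation}\label{hyp1}
C^{-1}I\leq A_\ep\leq CI\,,\quad C^{-1}\leq\rho_\ep\leq C\,,\quad |\nabla A_\ep|\leq \frac C\ep\,,\quad \rho_\ep\overset{*}{\rightharpoonup}\rho\ \text{ in }L^\infty.
\end{equation}
Here and below, constants do not depend on $\ep$. Suppose that on each eigenspace $E_\la$ of $\cM$ we are given linear maps $T_\ep:E_\la\to C^\infty(M)$ with the following properties. For every $u\in E_\la$, the functions $T_\ep u$ are bounded in $C^1$, converge uniformly to $u$, and satisfy
\begin{equation}\label{hyp2}
\Div(A_\ep\nabla T_\ep u)+\la\rho_\ep T_\ep u=\Div F_\ep+f_\ep\,,\qquad \|F_\ep\|_{L^{2d}}+\|f_\ep\|_{L^{2d}}\leq\om_\ep\|u\|_{L^2}\,,
\end{equation}
where $\om_\ep=\om_\ep(\la)$ tends to $0$. The next lemma is proved in Section~\ref{S.stab}.

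\begin{lemma}\label{L.stab}
Under these assumptions, the following holds for every $k$, with $\la:=\la_k(\cM)$.
\begin{enumerate}
\item $\la_k(\cM_\ep)\to\la$.
\item For any choice of $k$th eigenfunctions $v_\ep$ of $\cM_\ep$ there are $u_\ep\in E_\la$ with $\int\rho u_\ep^2\to1$ and
\[
\|v_\ep-T_\ep u_\ep\|_{C^{\al}}\leq C\om_\ep\,,
\]
where $\al\in(0,1)$ is independent of $\ep$.
\item If $\om_\ep(\la)\leq C\ep$ and the left-hand side of the equation in~\eqref{hyp2} is bounded in $L^\infty$ for each $u\in E_\la$, then $\|v_\ep-T_\ep u_\ep\|_{C^1}\to0$.
\end{enumerate}
\end{lemma}

As a first application, let $A_\ep=A$, $T_\ep u=u$, and $\|\rho_\ep-\rho\|_{L^\infty}\leq\ep$. We conclude that
\begin{equation}\label{density}
(A,\rho')\text{ is $(N,\de)$-close to }(A,\rho)\text{ if }\|\rho'-\rho\|_{L^\infty}\text{ is small enough.}
\end{equation}

\subsubsection*{Step 3: One stack of layers}

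Let $(B,\rho)$ be a medium, and let $\phi$ be a smooth function without critical points on an open set $U\subset M$. On $U$ we set
\[
n:=\nabla\phi\,,\qquad q:=Bn\cdot n\,.
\]
For a function $h(x,t)$ of period $1$ in $t$, we write $\lan h\ran(x)$ for its mean in $t$, and
\[
[h](x):=h\big(x,\phi(x)/\ep\big)\,.
\]
Let $s(x,t)$ be smooth, positive and $1$-periodic in $t$, with $\lan s\ran=1$ and with $s=1$ for $x$ outside a compact subset of $U$. Define $A$ by
\begin{equation}\label{effective}
A^{-1}:=B^{-1}+\frac{\lan s^{-1}\ran-1}{q}\;n\otimes n\,.
\end{equation}
Note that $\lan s^{-1}\ran\geq1$ by Jensen's inequality.

\begin{proposition}\label{P.lam}
For all $N$ and $\de$, the medium $\big([s]B,\,[s]^{1/\ga}\rho\big)$ is $(N,\de)$-close to $\big(A,\,\lan s^{1/\ga}\ran\rho\big)$ when $\ep$ is small enough.
\end{proposition}

The proof is in Section~\ref{S.lam}. We need profiles $s$ for which $\lan s^{-1}\ran$ is arbitrary while $\lan s^{1/\ga}\ran$ is close to~$1$. Given $\eta>0$, take a smooth $1$-periodic function $\psi$ of mean zero such that $-1\leq\psi\leq\eta$ and $\psi=-1$ on a short interval. For $0\leq b<1$,
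\[
\Big\lan\frac1{1+b\psi}\Big\ran-1=b^2\Big\lan\frac{\psi^2}{1+b\psi}\Big\ran\,.
\]
This function of $b$ is strictly convex and tends to infinity as $b\to1$. Its square root is therefore a smooth map of $[0,1)$ onto $[0,\infty)$ with positive derivative, also at $b=0$. Let $b(\cdot)$ denote the inverse map. For any smooth $\be\geq0$ with compact support in $U$, the profile $s(x,t):=1+b(\be(x))\,\psi(t)$ satisfies the assumptions above, and
\begin{equation}\label{profile}
\lan s^{-1}\ran=1+\be^2\,,\qquad 1\leq\lan s^{1/\ga}\ran\leq(1+\eta)^{1/\ga}\,.
\end{equation}

\subsubsection*{Step 4: Short media are approximable}

Say that $(A,\rho)$ has {\em rank at most $m$} if
\begin{equation}\label{rank}
A^{-1}=\rho^{-\ga}I+\sum_{j=1}^m a_j^2\,\nabla\phi_j\otimes\nabla\phi_j\,,
\end{equation}
where each $a_j\geq0$ is smooth and compactly supported in an open set on which $\phi_j$ is smooth and has no critical points.

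We prove by induction on $m$ that such a medium is approximable. If $m=0$, it is conformal. Let $m\geq1$ and fix $N,\de$. Put
\[
\phi:=\phi_m\,,\qquad B^{-1}:=A^{-1}-a_m^2\,n\otimes n\,,\qquad \be:=a_m\sqrt q\,.
\]
Then $B$ is positive definite, and~\eqref{effective} holds for the profile in~\eqref{profile}. By~\eqref{density} and~\eqref{profile}, we can fix $\eta$ so small that $(A,\lan s^{1/\ga}\ran\rho)$ is $(N,\de)$-close to $(A,\rho)$. By Proposition~\ref{P.lam} and the chain rule, for small $\ep$ so is
\[
(A',\rho'):=\big([s]B,\,[s]^{1/\ga}\rho\big)\,.
\]
But
\[
(A')^{-1}=(\rho')^{-\ga}I+\sum_{j=1}^{m-1}\frac{a_j^2}{[s]}\,\nabla\phi_j\otimes\nabla\phi_j\,,
\]
so $(A',\rho')$ has rank at most $m-1$ and is approximable. This completes the induction.

Now let $(A,\rho)$ be short. By~\eqref{density} we may increase $\rho$ slightly and assume that $A^{-1}-\rho^{-\ga}I$ is positive definite. View it as a quadratic form. Around any given point, choose coordinates in which its value at that point is
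\[
\sum_i dx_i^2+\sum_{i<j}(dx_i+dx_j)^2\,.
\]
The summands are a basis of the space of quadratic forms. Nearby, the form is therefore a combination of them with smooth positive coefficients. A finite partition of unity $\sum_l\zeta_l^2=1$, with $\zeta_l\geq0$ smooth, now gives~\eqref{rank}. Hence $(A,\rho)$ is approximable.

\subsubsection*{Step 5: Approximable media are short}

Let the conformal medium $(\rho_m^\ga I,\rho_m)$ be $(m,1/m)$-close to $\cM=(A,\rho)$. Let $v_{k,m}$ be an orthonormal basis of its eigenfunctions, with eigenvalues $\la_{k,m}$. After passing to a subsequence, each $v_{k,m}$ converges uniformly to a $k$th eigenfunction $u_k$ of $\cM$. We may also assume that $\rho_m\,dV$ converges weakly to a measure $\mu$, since the total masses converge to $\int\rho$.

In the limit, $\int u_ju_k\,d\mu=\de_{jk}$. So the $u_k$ are linearly independent, and they span every eigenspace of $\cM$. The measures $\mu$ and $\rho\,dV$ have the same mass, and both annihilate $u_k$ for $k\geq1$. Consequently $\mu=\rho\,dV$, and the $u_k$ are an orthonormal basis of $L^2(\rho\,dV)$.

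For $\vp\in C^\infty(M)$ and any $N$,
\[
\sum_{k\leq N}\la_{k,m}\Big(\int\rho_m\vp\,v_{k,m}\Big)^2\leq\int\rho_m^\ga|\nabla\vp|^2\leq\int\big(\rho^\ga+\ga\rho^{\ga-1}(\rho_m-\rho)\big)|\nabla\vp|^2\,,
\]
by the spectral theorem and the concavity of $t^\ga$. Letting $m\to\infty$ and then $N\to\infty$ gives
\[
\int A\nabla\vp\cdot\nabla\vp\leq\int\rho^\ga|\nabla\vp|^2\,.
\]
Take $\vp=\ep\,\zeta\cos(\ell/\ep)$, where $\zeta$ is supported in a chart and $\ell$ is linear in that chart, and let $\ep\to0$. As $\zeta$ and $\ell$ are arbitrary, $A\leq\rho^\ga I$. Theorems~\ref{T.closure} and~\ref{T.main} follow.

\section{Proof of Lemma~\ref{L.stab}}
\label{S.stab}

For $u\in E_\la$ and $\vp\in H^1(M)$, Equation~\eqref{hyp2} gives
\begin{equation}\label{weak}
\Big|\int A_\ep\nabla T_\ep u\cdot\nabla\vp-\la\int\rho_\ep\,(T_\ep u)\,\vp\Big|\leq C\om_\ep\|u\|_{L^2}\|\vp\|_{H^1}\,.
\end{equation}
Let $u_j$ and $v_{j,\ep}$ be orthonormal eigenbases of $\cM$ and $\cM_\ep$, with eigenvalues $\la_j$ and $\la_{j,\ep}$. By~\eqref{hyp1} and~\eqref{weak},
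\[
\int\rho_\ep\,T_\ep u_i\,T_\ep u_j\to\de_{ij}\,,\qquad \int A_\ep\nabla T_\ep u_i\cdot\nabla T_\ep u_j\to\la_i\de_{ij}\,.
\]
The min-max principle yields $\limsup\la_{k,\ep}\leq\la_k$.

In particular, $v_{0,\ep},\dots,v_{k,\ep}$ are bounded in $H^1$. Any sequence $\ep\to0$ has a subsequence along which they converge in $L^2$ to functions $v_0,\dots,v_k$, orthonormal in $L^2(\rho\,dV)$, and along which $\la_{i,\ep}\to\mu_i$. Taking $\vp=v_{i,\ep}$ in~\eqref{weak}, we get
\[
(\mu_i-\la_j)\int\rho\,v_iu_j=0\qquad\text{for all }j\,.
\]
Thus the $v_i$ are eigenfunctions of $\cM$ with eigenvalues $\mu_0\leq\dots\leq\mu_k$. Hence $\mu_k\geq\la_k$, which proves~(1).

Let $P_\ep$ be the orthogonal projection in $L^2(\rho_\ep\,dV)$ onto the span of the $v_{j,\ep}$ with $\la_j=\la$. Its rank is $\dim E_\la$. By~(1), all other indices satisfy $|\la_{j,\ep}-\la|\geq C^{-1}(1+\la_{j,\ep})$. Write $(1-P_\ep)T_\ep u=\sum z_jv_{j,\ep}$, and apply~\eqref{weak} with $\vp=\sum\operatorname{sign}(\la_{j,\ep}-\la)\,z_jv_{j,\ep}$. The result is
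\[
\|(1-P_\ep)T_\ep u\|_{H^1}\leq C\om_\ep\|u\|_{L^2}\,.
\]
So $P_\ep T_\ep$ is asymptotically an isometry of $E_\la$ onto the range of $P_\ep$.

Define $u_\ep$ by $P_\ep T_\ep u_\ep=v_\ep$, and put $e:=T_\ep u_\ep-v_\ep$. Then $\int\rho u_\ep^2\to1$ and $\|e\|_{L^2}\leq C\om_\ep$. Taking $\vp=v_\ep$ in~\eqref{weak} shows that $|\la_{k,\ep}-\la|\leq C\om_\ep$. Since
\[
\Div(A_\ep\nabla e)+\la_{k,\ep}\rho_\ep e=\Div F_\ep+f_\ep+(\la_{k,\ep}-\la)\rho_\ep T_\ep u_\ep\,,
\]
the De Giorgi--Nash estimate~\cite[Theorem 8.24]{GT} gives $\|e\|_{C^\al}\leq C\om_\ep$. Only the ellipticity and boundedness of the coefficients enter here. This proves~(2).

Under the hypotheses of~(3), $\Div(A_\ep\nabla e)$ is bounded in $L^\infty$. If a ball of radius $\ep$ around a point $x$ is rescaled to unit size, the coefficients become uniformly Lipschitz by~\eqref{hyp1}. The interior gradient estimate~\cite[Theorem 8.32]{GT}, applied to $e-e(x)$, then gives
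\[
|\nabla e(x)|\leq\frac C\ep\,\sup_{\operatorname{dist}(x,y)<\ep}|e(y)-e(x)|+C\ep\leq C\om_\ep\,\ep^{\al-1}+C\ep\leq C\ep^\al\,.
\]
This proves~(3).

\section{Proof of Proposition~\ref{P.lam}}
\label{S.lam}

We apply Lemma~\ref{L.stab} with
\[
A_\ep:=[s]B\,,\qquad \rho_\ep:=[s]^{1/\ga}\rho\,,
\]
and with the limit medium $(A,\bar\rho)$, where $\bar\rho:=\lan s^{1/\ga}\ran\rho$. Outside a compact subset of $U$ the two media agree and all the correction terms below vanish, so we compute in $U$.

Let $H:=\lan s^{-1}\ran^{-1}$ and $X:=Bn/q$, so that $X\phi=1$. Inverting~\eqref{effective} gives
\begin{equation}\label{inverse}
A=B-\frac{1-H}{q}\,Bn\otimes Bn\,.
\end{equation}
If $h(x,t)$ is smooth, periodic and of mean zero in $t$, then $h_1:=\int_0^th\,dt$ is periodic, and
\begin{equation}\label{meanzero}
[h]=\ep\Div[h_1X]-\ep\,[\Div_x(h_1X)]\,.
\end{equation}
In particular, $\rho_\ep\overset{*}{\rightharpoonup}\bar\rho$. The other conditions in~\eqref{hyp1} are clear.

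The function $\chi:=\int_0^t(H/s-1)\,dt$ is periodic in $t$. For an eigenfunction $u$ of $(A,\bar\rho)$ with eigenvalue $\la$, define
\[
T_\ep u:=u+\ep\,[\chi]\,Xu\,.
\]
Then
\begin{equation}\label{gradT}
\nabla T_\ep u=\nabla u+[H/s-1]\,(Xu)\,n+\ep\,[\nabla_x(\chi Xu)]\,.
\end{equation}
The vector field $Y:=B\nabla u-(Xu)Bn$ satisfies $Y\cdot n=0$, and $A\nabla u=Y+H(Xu)Bn$ by~\eqref{inverse}. It follows that
\[
A_\ep\nabla T_\ep u=A\nabla u+[(s-1)Y]+\ep\,[V]\,,\qquad V:=sB\nabla_x(\chi Xu)\,.
\]
Because $Y\cdot n=0$, the divergence of $[(s-1)Y]$ has no term of order $1/\ep$. Therefore
\[
\Div(A_\ep\nabla T_\ep u)+\la\rho_\ep T_\ep u=[h]+\ep\Div[V]+\ep\la\rho_\ep[\chi]Xu\,,
\]
where
\[
h:=\Div_x\big((s-1)Y\big)+\la\big(s^{1/\ga}-\lan s^{1/\ga}\ran\big)\rho u
\]
has mean zero in $t$. The right-hand side is bounded in $L^\infty$, and by~\eqref{meanzero} it has the form~\eqref{hyp2} with $\om_\ep\leq C\ep$. All three conclusions of Lemma~\ref{L.stab} thus hold.

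It remains to see that $T_\ep$ is nearly the composition with a diffeomorphism that does not depend on $u$. For $0\leq\tau\leq1$, let
\[
\Psi_\tau(x):=\exp_x\big(\tau\ep\,[\chi]\,X\big)\,.
\]
This map moves points by $O(\ep)$, and in local coordinates
\[
D\Psi_\tau=I+\tau\,[H/s-1]\,X\otimes d\phi+O(\ep)\,.
\]
Its determinant is $1-\tau+\tau[H/s]+O(\ep)$, which is bounded below by a positive constant. So $\Psi_\tau$ is a covering map homotopic to the identity, and hence a diffeomorphism. The derivative of $\Phi:=\Psi_1^{-1}$ is bounded uniformly in $\ep$.

Comparison with~\eqref{gradT} shows that $\|u\circ\Psi_1-T_\ep u\|_{C^1}\leq C\ep$. With $v_\ep$ and $u_\ep$ as in Lemma~\ref{L.stab}, we obtain
\[
\|v_\ep\circ\Phi-u_\ep\|_{C^1}\leq C\,\|v_\ep-u_\ep\circ\Psi_1\|_{C^1}\to0\,.
\]
Since $\int\bar\rho\,u_\ep^2\to1$, we may normalize $u_\ep$, and the proposition follows.

\section{Proof of Corollary~\ref{C.nodal}}
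\label{S.nodal}

After a rescaling we can apply Theorem~\ref{T.main}, with $N+1$ in place of $N$. For small $\de$, the eigenvalues $\la_1,\dots,\la_N$ of $g$ are simple. With suitable signs, its eigenfunctions $v_k$ satisfy $\|e_k\|_{C^1}<\de$, where $e_k:=v_k\circ\Phi-u_k$. Put $u_k^t:=u_k+te_k$ for $0\leq t\leq1$.

Suppose first that the independence condition holds. Cover $M$ by finitely many small open sets. We can arrange that, on the closure of each one, the $u_k$ that vanish somewhere in it have independent differentials. For small $\de$ the same $u_k^t$ have independent differentials there, and the others do not vanish. On each open set we can therefore solve
\[
du_k^t(X_t)=-e_k
\]
for all the relevant $k$, with $X_t$ smooth and $|X_t|\leq C\de$. A partition of unity gives a global field $X_t$ that satisfies the $k$th equation wherever $u_k^t=0$. Its time-one flow $\Theta$ moves points by at most $C\de$ and maps $Z_k$ onto the zero set of $v_k\circ\Phi$. Hence $\Phi_k:=\Phi\circ\Theta$ works for all $k$.

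Without the independence condition, apply this argument to each $u_k$ separately.

\section{Proof of Theorem~\ref{T.surgery}}
\label{S.surgery}

By Theorem~\ref{T.closure} we may work with arbitrary short media. This allows us to insert the following model, which is constructed in Section~\ref{S.model}.

\begin{lemma}\label{L.model}
For every patch $S$ there are a smooth function $W$ and a smooth field $B$ of symmetric positive definite matrices on $\RR^d$ such that
\[
\Div(B\nabla W)=0\,,\qquad W^{-1}(0)=S\,,\qquad \nabla W\neq0\text{ on }S\,,
\]
and such that $W=x_d$ and $B=I$ outside a compact set.
\end{lemma}

We modify one nodal set at a time. Let $(A,\rho)$ be a short medium whose eigenvalues $\la_1,\dots,\la_N$ are simple and whose eigenfunctions $u_1,\dots,u_N$ have regular nodal sets. Let $p_k$ be a zero of $u_k$ at which the other $u_j$ do not vanish. Choose a chart centered at $p_k$ in which $u_k=x_d$. In it, the eigenvalue equation reads
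\[
\pd_i(a^{ij}\pd_ju)+\la\varrho u=0\,.
\]
After a linear change of coordinates that preserves $x_d$ and the orientation, $a(0)=a_0I$ for some $a_0>0$. The sign of $u_k$ and the orientation of the chart are at our disposal, so this chart gives the required connected sum, up to isotopy.

Take $W$ and $B$ from Lemma~\ref{L.model}, with $S=S_k$. For small $\ep$, define $(A_\ep,\rho_\ep)$ by replacing $a$ and $\varrho$ in the chart by
\[
a_\ep(x):=a(x)+a_0\big(B(x/\ep)-I\big)\,,\qquad \varrho_\ep(x):=\varrho(x)+L\,\zeta(x/\ep)\,.
\]
Here $\zeta\geq0$ is a compactly supported cutoff equal to $1$ on the support of $B-I$. If $L$ is large enough, independently of $\ep$, the new medium is short. It satisfies~\eqref{hyp1}, and it differs from $(A,\rho)$ only in a ball of radius $O(\ep)$.

On the eigenspaces other than that of $u_k$, let $T_\ep u:=u$. Then~\eqref{hyp2} holds with $F_\ep$ and $f_\ep$ bounded and supported in this ball, so $\om_\ep\leq C\ep^{1/2}$.

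Let $T_\ep u_k$ be the function $U_\ep$ that equals $\ep W(x/\ep)$ in the chart and $u_k$ elsewhere. Writing $e_d$ for the last coordinate vector, we have in the chart
\[
a_\ep\nabla U_\ep-a\nabla u_k=a_0\,(B\nabla W-e_d)(x/\ep)+(a-a_0I)\,(\nabla W-e_d)(x/\ep)\,.
\]
The first term is divergence-free. The second is $O(\ep)$, has bounded derivatives, and is supported in a ball of radius $O(\ep)$. The function $\varrho_\ep U_\ep-\varrho u_k$ is also $O(\ep)$ and supported in such a ball. Thus $\om_\ep(\la_k)\leq C\ep^{3/2}$, and part~(3) of Lemma~\ref{L.stab} applies to this eigenvalue.

By that lemma, all the eigenvalues converge, so $\la_1,\dots,\la_N$ remain simple. For $j\leq N$, a suitable multiple $v_j$ of the new $j$th eigenfunction converges uniformly to $u_j$. By elliptic regularity, the convergence is $C^1$ away from $p_k$. If $j\neq k$, then $u_j(p_k)\neq0$, so the nodal set of $v_j$ is regular and is a $C^1$-small deformation of that of $u_j$.

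For $j=k$, we choose the multiple so that Lemma~\ref{L.stab} gives
\[
\ep^{-1}\|v_k-U_\ep\|_{L^\infty}+\|\nabla(v_k-U_\ep)\|_{L^\infty}\to0\,.
\]
On the other hand, the nodal sets of $W$ and $u_k$ are regular, so
\[
\ep^{-1}|U_\ep|+|\nabla U_\ep|\geq C^{-1}\qquad\text{on }M\,.
\]
For small $\ep$, zero is therefore a regular value of $(1-t)U_\ep+tv_k$ for all $t\in[0,1]$. The vector field of Section~\ref{S.nodal} then gives an isotopy between the nodal set of $v_k$ and that of $U_\ep$, which is $u_k^{-1}(0)\#S_k$.

Starting from the medium $(I,1)$ of $g_0$, we perform this operation for $k=1,\dots,N$. At each stage, the points $p_j$ that have not been used yet are replaced by nearby points of the new nodal sets. By uniform convergence, each of these still lies on only one nodal set.

We end with a short medium whose nodal sets are regular and isotopic to the $Z_k\#S_k$. Its total mass and its eigenvalues $\la_1,\dots,\la_{N+1}$ are as close as we wish to those of $g_0$. Theorem~\ref{T.closure} and the argument of Section~\ref{S.nodal} provide a conformal metric with the same properties, and a constant factor close to $1$ corrects its volume.

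\section{Proof of Lemma~\ref{L.model}}
\label{S.model}

Following an idea of Calabi~\cite{Calabi}, we construct $W$ first, then a divergence-free field along which $W$ increases, and finally the matrix $B$.

Let $D^+$ and $D^-$ be the two components of $\RR^d\setminus S$, with $\pm x_d>0$ on $D^\pm$ outside a compact set. Let $w^\pm$ be the harmonic function on $D^\pm$ that vanishes on $S$ and satisfies $w^\pm-x_d\to0$ at infinity. It exists because $x_d|_S$ has compact support and $|x|^{2-d}$ serves as a barrier. By the maximum principle, $\pm w^\pm>0$. By Hopf's lemma, both gradients $\nabla w^\pm$ are nonzero on $S$ and point into $D^+$. Odd reflection outside a ball shows that $\nabla w^\pm\to e_d$ at infinity. We write $w$ for the function equal to $w^\pm$ on $\overline{D^\pm}$. Its critical set $\mathcal C$ is compact and disjoint from $S$.

\subsubsection*{Step 1: The function}

Choose a smooth function $h$ with regular zero set $S$, such that $\pm h>0$ on $D^\pm$ and $h=x_d$ outside a compact set. Then $\nabla h\cdot\nabla w^\pm$ is positive on $S$ and tends to $1$ at infinity. So it is positive outside the interior of some compact set $K\subset\RR^d\setminus S$, and $\mathcal C$ lies in that interior.

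Take $0\leq\chi\leq1$, vanishing near $\mathcal C$ and equal to $1$ outside a compact subset of the interior of $K$. Take a bounded, odd, nondecreasing smooth function $Q$ that vanishes near $0$ and has $Q'=1$ near $w(K)$. With a compactly supported cutoff $\zeta\geq0$ equal to $1$ on the unit ball, set
\[
W:=\chi h+L\,\zeta(x/R)\,Q(w)\,,
\]
where $R$ is so large that $K\subset\{|x|<R\}$. This function is smooth, has the sign of $h$, equals $h$ near $S$, and equals $x_d$ outside a ball $\{|x|\leq R_1\}$.

On $K$ we have
\[
\nabla W\cdot\nabla w=\nabla(\chi h)\cdot\nabla w+L|\nabla w|^2\,,
\]
which is positive off $\mathcal C$ if $L$ is large. Outside $K$, the only term of $\nabla W\cdot\nabla w$ that can be negative comes from differentiating $\zeta(x/R)$. It is $O(L/R)$ and is supported in $\{|x|\geq R\}$, where $\nabla h\cdot\nabla w$ is close to $1$. Choosing first $L$ and then $R$ large, we obtain
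\begin{equation}\label{positive}
\nabla W\cdot\nabla w^\pm>0\ \text{ on }\overline{D^\pm}\setminus\mathcal C\,,\qquad \nabla W=L\nabla w\ \text{ near }\mathcal C\,.
\end{equation}

\subsubsection*{Step 2: The flux}

We identify a vector field $J$ with the $(d-1)$-form $\om=i_J\,dx$, where $dx$ is the volume form. Then $\Div J=0$ means that $\om$ is closed, and $dW\wedge\om=(J\cdot\nabla W)\,dx$.

The forms that correspond to $\nabla w^\pm$ are closed. They are exact by Alexander duality, because the complement of $D^\pm$ in $\RR^d\cup\{\infty\}$ is connected. Let $\be^\pm$ be primitives on $\overline{D^\pm}$, extended smoothly to $\RR^d$. By~\eqref{positive} and continuity, there is $\tau>0$ such that both $dW\wedge d\be^+$ and $dW\wedge d\be^-$ are positive on $\{|W|\leq\tau,\ |x|\leq2R_1\}$.

Take a smooth $\theta:\RR\to[0,1]$ equal to $0$ on $(-\infty,-\tau]$ and to $1$ on $[\tau,\infty)$, and put
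\[
\be:=\theta(W)\,\be^++(1-\theta(W))\,\be^-\,.
\]
The derivative of $\theta$ drops out of
\[
dW\wedge d\be=\theta(W)\,dW\wedge d\be^++(1-\theta(W))\,dW\wedge d\be^-\,,
\]
so this form is positive on $\{|x|\leq2R_1\}\setminus\mathcal C$.

Next we need a flow that goes around the ball. Let $\xi=\xi(|x|)$ be a smooth nondecreasing radial function that vanishes exactly for $|x|\leq R_1$ and equals $1$ for large $|x|$. The closed form
\[
\om_0:=(-1)^{d-1}\,d(\xi x_1)\wedge\dots\wedge d(\xi x_{d-1})
\]
vanishes for $|x|\leq R_1$ and corresponds to $e_d$ for large $|x|$. For $|x|>R_1$,
\[
dW\wedge\om_0=dx_d\wedge\om_0=\xi^{d-2}\Big(\xi+\xi'\,\frac{x_1^2+\dots+x_{d-1}^2}{|x|}\Big)\,dx>0\,.
\]

Let $\zeta_1$ be a compactly supported cutoff equal to $1$ on $\{|x|\leq2R_1\}$. Let $J$ be the field that corresponds to $\om_0+\sigma\,d(\zeta_1\be)$, with $\sigma>0$ small. Then $J$ is divergence-free, $J\cdot\nabla W>0$ off $\mathcal C$, $J=e_d$ outside a compact set, and $J=(\sigma/L)\nabla W$ near $\mathcal C$.

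\subsubsection*{Step 3: The matrix}

Off $\mathcal C$, the matrix
\[
\frac{J\otimes J}{J\cdot\nabla W}+I-\frac{\nabla W\otimes\nabla W}{|\nabla W|^2}
\]
is symmetric and positive definite, maps $\nabla W$ to $J$, and equals $I$ outside a compact set. Near $\mathcal C$, the matrix $(\sigma/L)I$ also maps $\nabla W$ to $J$. A partition of unity combines the two into a field $B$ with $B\nabla W=J$, which proves the lemma.

\section{Proof of Corollary~\ref{C.sphere}}
\label{S.sphere}

Let $g_0$ be the round metric. Its first nonzero eigenvalue is $d$, and the eigenspace is spanned by the coordinates $x_1,\dots,x_{d+1}$. Consider the metric $(1+\tau P)g_0$, where $P:=\sum_i b_ix_i^2$ and the $b_i$ are distinct.

By symmetry, the first-order perturbation matrix on this eigenspace is diagonal. Since $|\nabla x_j|^2=1-x_j^2$, its $j$th entry is a positive multiple of
\[
\Big(\frac d2-1\Big)\int P-\Big(\frac{d^2}2+\frac d2-1\Big)\int Px_j^2\,.
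\]
These entries are distinct, because $\int Px_j^2$ is proportional to $2b_j+\sum_ib_i$. For small $\tau>0$, the eigenvalues $\la_1,\dots,\la_{d+1}$ are therefore simple and close to $d$. Their nodal sets are regular and $C^1$-close to the coordinate equators, in some order. After normalizing the volume, this metric satisfies the hypotheses of Theorem~\ref{T.surgery} with $N=d+1$.

Finally, isotope $\Si_k$ so that it agrees with an equator near one of its points. Stereographic projection from that point turns it into a patch $S_k$. With the appropriate orientation of the chart, the connected sum of an equator with $S_k$ is isotopic to $\Si_k$. The corollary now follows from Theorem~\ref{T.surgery}.

\end{document}
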